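\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The temperature of natural policy gradient dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusion and replica arguments suggest that the learning rate of a policy gradient behaves as a temperature, but they do not establish which measure the algorithm samples. Here we determine this measure for the discrete-time natural policy gradient with learning rate $\alpha$ and a large baseline $h$. On an arbitrary non-convex $p$-dimensional $k$-armed bandit, we prove that the policy samples the Gibbs measure of the return at temperature $T=\alpha(h^2+\sigma^2)/2$, where $\sigma^2$ is the reward variance. A joint schedule of $\alpha$ and $h$ then drives the unmodified algorithm to the global optimum. The Gibbs law holds until the iterated logarithm of time, $\log^*t$, reaches order $1/(\alpha h)$, and for two arms we compute exactly how it breaks down. On the ordinary $k$-armed bandit the algorithm eventually cools by itself. For every constant learning rate its regret is sublinear, of exact order $t\,(l_1/l_2)^{\log^*t}$, where $l_1<l_2$ are the distances of the two best mean rewards from the baseline.
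\end{abstract}

\maketitle

\section{Introduction}

The temperature of a stochastic optimizer decides which barriers it can cross. Once it is known, the equilibrium distribution follows from the Boltzmann weight, and slow cooling locates the global optimum \cite{kirkpatrick,hks}. In supervised learning, the step size of stochastic gradient descent has been identified with a temperature, both near a minimum \cite{mandt} and at the level of large deviations \cite{azizian}.

Reinforcement learning is harder to treat, because the policy selects its own data. Fabbricatore and Palyulin \cite{fp} expanded the natural policy gradient (NPG) \cite{kakade} in the learning rate $\alpha$ and obtained a Langevin equation resembling those of population genetics. They also mapped a non-convex problem, the $p$-dimensional $k$-armed bandit, to a spin glass. From its replica saddle point they inferred that $\sqrt\alpha$ rescales the temperature, and they proposed annealing. Neither the expansion nor the assumption of equilibrium was controlled. The obstacle is that the NPG update is unbounded near pure strategies, where a cold system spends its time.

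Rigorous studies have addressed neighboring questions. Chung \emph{et al.} \cite{chung} showed that NPG with a low baseline can commit to a wrong arm. For high baselines and two arms, they showed that the odds of the best arm are unbounded. Mei \emph{et al.} \cite{meibase} proved convergence when the update uses exact mean rewards and the exact value as baseline. The ordinary softmax gradient, whose updates are bounded, finds the best arm at any learning rate \cite{meismall}, and its regret has been analyzed in continuous and discrete time \cite{lattimore,jia}. Genetic-drift noise has also been noted in group-based policy optimization \cite{rad}. In non-convex multi-agent problems, guarantees for NPG and exponential weights concern Nash equilibria \cite{heliou,zhang,cen}, which may be poor local maxima. Selection of the global maximum is known for other rules, such as log-linear learning \cite{blume,marden}.

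In this Letter we analyze the discrete algorithm itself. We prove the drift-diffusion description with explicit error bounds and identify the Gibbs measure that is sampled. Its temperature is linear in $\alpha$ and is also controlled by the baseline. This yields an annealing theorem for every reward landscape. We also find the time scale on which the thermal description fails, and the law that replaces it in the convex case. All proofs are given in the appendices.

\section{The natural policy gradient framework}

We use the model of Ref.~\cite{fp}. Each of $p\ge1$ agents has $k\ge2$ actions and a softmax policy $\pi^i_a\propto e^{\theta^i_a}$, initially of full support. At every step the agents independently draw actions $\mathbf a=(a_1,\dots,a_p)$. They receive a common reward $R$, whose law depends only on $\mathbf a$ and has mean $r(\mathbf a)$. The return
\begin{equation}
J(\pi)=\sum_{\mathbf a}r(\mathbf a)\,\pi^1_{a_1}\cdots\pi^p_{a_p}
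\end{equation}
is linear for $p=1$ and can have many local maxima for $p\ge2$. NPG with baseline $h$ changes only the parameters of the drawn actions:
\begin{equation}\label{npg}
\theta^i_{a_i}\to\theta^i_{a_i}-\frac{\lambda}{\pi^i_{a_i}},\qquad \lambda=\alpha(h-R).
\end{equation}
We consider optimistic baselines, $R\le h$, so that $\lambda\ge0$. For $p=1$ this is the loss-based form of Exp3 \cite{auer,bubeck}.

The step can be written exactly in terms of probabilities. Let $x=\pi^i$, let $a=a_i$, and let $e_a$ be the corresponding vertex of the simplex. Then
\begin{equation}\label{step}
x'=x+\frac{\delta}{1-\delta}\,(x-e_a),\qquad \delta=x_a\bigl(1-e^{-\lambda/x_a}\bigr).
\end{equation}
We call $d_b=-\log x_b$ the \emph{depth} of action $b$. It evolves as
\begin{equation}\label{depth}
d_b'=d_b-g+\frac{\lambda}{x_b}\one_{\{a=b\}},\qquad g=-\log(1-\delta).
\end{equation}
Convexity of the exponential gives $1-\delta\ge e^{-\lambda}$, hence $0\le\delta\le g\le\lambda$. Probabilities therefore move by small amounts, while depths can increase by arbitrarily large jumps. Below, $\pi_n$ is the policy after $n$ steps, and $\log^*t$ is the number of logarithms needed to bring $t$ to a value at most $1$.

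\section{Long-time dynamics of the one-dimensional $k$-armed bandit}

We begin with $p=1$. Let $l_a=h-r(a)$ be the mean loss of arm $a$, and let $\cR_t=\sum_{n<t}\E[\max_ar(a)-J(\pi_n)]$ be the regret. At a fixed learning rate, the standard guarantee $\cR_t=O(1/\alpha+\alpha t)$ is linear in time \cite{bubeck}. A policy in thermal equilibrium would also have linear regret. The actual behavior is different.

\medskip\noindent\textbf{Theorem 1.} \emph{Let the rewards be bounded, with $R\le h$ and $0<l_1<l_2\le\dots\le l_k$. For every $\alpha>0$ and every initial policy of full support, there are constants $c,C>0$ such that for all $t\ge1$}
\begin{equation}\label{regret}
c\,t\left(\frac{l_1}{l_2}\right)^{\log^*t}\le\cR_t\le C\,t\left(\frac{l_1}{l_2}\right)^{\log^*t}.
\end{equation}

The fraction of suboptimal plays thus vanishes at every learning rate, however large, and $\alpha$ affects only the prefactor. In particular, there is no stationary distribution on policies of full support, since it would produce linear regret.

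The mechanism is a balance of fluxes. An action at depth $d$ is drawn with probability $e^{-d}$. It is then thrown to a depth of order $e^d$, from which it returns at speed $\alpha l_1$. Depths therefore organize into layers, each the exponential of the previous one, and about $\log^*t$ layers are accessible by time $t$. Arm $b$ spends $l_b/l_1$ times longer in each layer than in the one before, so its weight escapes to the deepest layers. Appendix I turns this picture into a proof.

Iterated exponentials were found in Exp3 by Aubert \emph{et al.} \cite{aubert}, for two deterministic arms with $l_1=0$. In that case the bad arm never returns, and no balance of fluxes arises.

\section{Gibbs measure of the $p$-dimensional $k$-armed bandit}

We now allow any $p$ and any landscape with $0\le r(\mathbf a)\le1$. We assume that, for some $\sigma\in[0,h]$ and all $\mathbf a$,
\begin{equation}\label{ass}
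h\ge2,\qquad \ve\equiv\alpha h\le\tfrac18,\qquad |R|\le h,\qquad \bigl|\mathrm{Var}(R\,|\,\mathbf a)-\sigma^2\bigr|\le h .
\end{equation}
For rewards in $[0,1]$ one can take $\sigma=0$. Define the temperature, the duration of one step and the Gibbs average by
\begin{equation}\label{temp}
T=\frac1\beta=\frac{\alpha(h^2+\sigma^2)}{2},\qquad \tau=\alpha T,\qquad
\langle f\rangle=\frac{\int f\,e^{\beta J}d\pi}{\int e^{\beta J}d\pi},
\end{equation}
where $d\pi$ is the uniform probability measure on the product of simplices. With $\Gamma^i_{ab}=\pi^i_a(\delta_{ab}-\pi^i_b)$, let $P_s=e^{s\cL}$ be the semigroup of
\begin{equation}\label{gen}
\cL=\sum_{i=1}^p\Bigl[\beta\sum_{a,b}\Gamma^i_{ab}\,(\partial_{ia}J)\,\partial_{ib}
+\sum_a(1-k\pi^i_a)\,\partial_{ia}+\sum_{a,b}\Gamma^i_{ab}\,\partial_{ia}\partial_{ib}\Bigr].
\end{equation}
The three terms are the selection, mutation and genetic drift of a multilocus Wright--Fisher diffusion. Its stationary law is given by Wright's classical formula \cite{wright,fearnhead}. At this particular mutation rate the formula reduces to the Gibbs measure in (\ref{temp}). Our main result is that the discrete algorithm follows this diffusion, in spite of its unbounded jumps, and keeps sampling its stationary law for an extremely long time.

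\medskip\noindent\textbf{Theorem 2.} \emph{Assume (\ref{ass}). Let $D$ be the largest initial depth and $N=\log(1/\ve)+\log^*t$. There are constants $C$ and $q$, depending only on $p$ and $k$, such that for every smooth $f$ and every $t\ge1$}
\begin{align}
\bigl|\E f(\pi_t)-P_{\tau t}f(\pi_0)\bigr|&\le Ce^{\beta}\|f\|_{C^q}\,N\,(\ve^3t+\ve D),\label{weak}\\
\E\Bigl|\frac1t\sum_{n<t}f(\pi_n)-\langle f\rangle\Bigr|&\le Ce^{2\beta}\|f\|_{C^q}\Bigl[N\Bigl(\ve+\frac{D}{\ve t}\Bigr)+\frac1{\ve\sqrt t}\Bigr].\label{gibbs}
\end{align}

Keeping $T$ fixed while $\ve\to0$ amounts to taking $h$ large and $\alpha\propto h^{-2}$. In this limit, time averages converge to Gibbs averages whenever
\begin{equation}\label{window}
t\gg\ve^{-2}\qquad\text{and}\qquad\log^*t\ll\ve^{-1}.
\end{equation}
The window closes only at a tower of exponentials whose height is of order $1/\ve$. The temperature is proportional to $\alpha$, and it is positive even for deterministic rewards, because the baseline turns the sampling of actions into noise.

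Gaussian rewards, as used in Ref.~\cite{fp}, are covered when $\sigma^2\le h$. One replaces the noise by zero whenever its modulus exceeds $h-1$. This alters the trajectory with probability at most $2te^{-(h-1)^2/2\sigma^2}$.

Since the dependence on $\beta$ is explicit, the temperature can be lowered during learning. Let $J^*=\max_{\mathbf a}r(\mathbf a)$.

\medskip\noindent\textbf{Theorem 3.} \emph{Run (\ref{npg}) in stages $m=2,3,\dots$, where stage $m$ lasts $32^m$ steps and uses}
\begin{equation}\label{schedule}
\alpha_m=\frac{m}{8\cdot16^m},\qquad h_m=\frac{8\cdot4^m}{m}.
\end{equation}
\emph{For rewards in $[0,1]$, every landscape and every initial policy of full support,}
\begin{equation}
J^*-\E J(\pi_t)=O\!\left(\frac{\log\log t}{\log t}\right).
\end{equation}
\emph{In particular, the joint action at time $t$ is globally optimal with probability tending to one. The latter conclusion also holds for Gaussian rewards with means in $[0,1]$.}

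\medskip
The schedule gives $T_m=4/m\propto1/\log t$, the usual logarithmic cooling. It does not depend on the landscape. The agents need no communication, injected noise or entropy bonus, and each observes only its own action and the reward.

Finally, the upper limit in (\ref{window}) cannot be improved. For two arms the departure from equilibrium has a closed form.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $p=1$ and $k=2$, and fix $r(1)\ne r(2)$, $T$ and the initial policy. Under (\ref{ass}), let $\ve\to0$ and $t\to\infty$ so that $(T/h)\log^*t\to z\in(0,\infty)$. Then the probability of arm 1, at a uniformly random time $n<t$, converges in law to $\min\{1,\max\{0,X\}\}$, where $X$ has density}
\begin{equation}
\propto e^{\beta[r(1)-r(2)]X}\qquad\text{on }[-z,\,1+z].
\end{equation}

The layers of deep actions thus act as an extension of the simplex beyond its boundary, each with thickness $T/h$. For $z\to0$ one recovers the Gibbs law. For $z\to\infty$ all the weight moves to the best arm, in agreement with Theorem 1.

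\section{Discussion}

The thermal picture proposed in Ref.~\cite{fp} holds for the actual algorithm, with three changes. The temperature is linear in the learning rate. It is controlled by the baseline as well. And the equilibrium is only quasi-stationary, although its lifetime far exceeds any feasible computation. Within that lifetime, NPG with a large baseline is a Gibbs sampler for the Hamiltonian $-J$, and it can be annealed to the ground state.

Some questions remain open. At a fixed large baseline, Theorem 2 reaches temperatures of order $1/\log h$. Theorem 3 goes lower by raising $h$, and we have not shown that lowering $\alpha$ alone suffices. Our constants depend on $p$ and $k$, so we do not address the limit $k\to\infty$ of the replica calculation. We have also not determined which maxima are selected for $p\ge2$ once the window (\ref{window}) has closed.

\appendix

\section{Appendix I: Regret at constant learning rate}

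Here $p=1$, $x=\pi$, and $\omega$ is an upper bound on $\lambda$. Put
\[
\bar l=\sum_ax_al_a,\qquad \bar g=\E[g\,|\,x],\qquad Q=\alpha\bar l-\bar g=\E[\lambda-g\,|\,x].
\]
The step (\ref{step}), and hence $Q$, extends continuously to the closed simplex. By strict convexity, $Q\ge0$ vanishes exactly at the vertices. If arm $a$ is drawn, then $e^{\lambda-g}\le1+e^\omega(1-x_a)$. Otherwise we use $\lambda-g\le\omega$. Therefore
\begin{equation}\label{Qb}
Q\le(e^\omega+\omega)(1-x_a)\quad\text{for every }a.
\end{equation}
For an arm $b$ with initial depth $d_b(0)$, define
\[
A_b(M)=\sum_{n<t}\Prob\bigl(d_b(n)<M\bigr),\qquad G_b(M)=\sum_{n<t}\E\bigl[\bar g(\pi_n)\one_{\{d_b(n)<M\}}\bigr].
\]

\noindent\textbf{Lemma 1 (flux balance).} \emph{For $M,M'>0$,}
\begin{align}
G_b(M)&\le d_b(0)+\alpha l_bA_b(M')+(M+\omega)e^{-M'}A_b(M),\label{U}\\
\alpha l_bA_b(M')&\le M+G_b(M)\qquad\text{if }M\ge M'+\omega e^{M'}+\omega.\label{L}
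\end{align}

\emph{Proof.} The quantity $\min(d_b,M)$ cannot increase when $d_b\ge M$. When $d_b<M$, Eq.~(\ref{depth}) bounds its increment by $-g+\one_{\{a=b\}}\min(\lambda/x_b,M+\omega)$. The last term has mean at most $\alpha l_b$ if $d_b<M'$, and at most $(M+\omega)e^{-M'}$ otherwise. The increments sum to at least $-d_b(0)$, which proves (\ref{U}).

Next, $\min(d_b,M-\omega)$ does not change when $d_b\ge M$, and it never decreases by more than $g$. When $d_b<M'$ the cutoff is not reached, so the mean increment is $\alpha l_b-\bar g$. The increments sum to at most $M$, which proves (\ref{L}). \hfill$\square$

\medskip
We iterate (\ref{U}) along $M_{j+1}=e^{M_j/2}$ and (\ref{L}) along $M_{j+1}=e^{2M_j}$, starting from a large $M_0$. For fixed $\gamma>0$ and $t^\gamma\ge M_0$, either sequence passes $t^\gamma$ after
\begin{equation}\label{tower}
\log^*t+O(1+\log^*M_0)
\end{equation}
steps. Indeed, $M_j/4$ grows at least as fast as an iterated exponential in the first case, and $4M_j$ grows at most that fast in the second.

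\medskip\noindent\textbf{Proof of Theorem 1.} Constants may depend on everything except $t$. Let $S$ be the expected number of suboptimal plays before time $t$. It is bounded away from zero and comparable to $\cR_t$. Put $\rho_b=l_b/l_1$ and $\rho=\rho_2$. By (\ref{Qb}), $|\bar g-\alpha l_1|\le C(1-x_1)$, so uniformly in $M$
\begin{equation}\label{GA}
|G_b(M)-\alpha l_1A_b(M)|\le CS.
\end{equation}

\emph{Lower bound.} For $b\ge2$ and $M_{j+1}=e^{M_j/2}$, Eqs.~(\ref{U}) and (\ref{GA}) give
\[
(1-C/M_{j+1})\,A_b(M_{j+1})\le\rho_bA_b(M_j)+CS .
\]
We also have $A_b(M_0)\le e^{M_0}S$, $\sum_j1/M_j<\infty$ and $\rho_b>1$. Hence
\begin{equation}\label{growth}
A_b(M_j)\le C\rho_b^{\,j}S.
\end{equation}
Since $\E d_2(n)\le d_2(0)+\omega n$, Markov's inequality gives $A_2(M)\ge t/2$ for $M\ge2(d_2(0)+\omega t)$. By (\ref{tower}), $S\ge ct\rho^{-\log^*t}$. In particular $S\to\infty$.

\emph{Starting the reverse iteration.} We claim that for every $C'$ there is an $M$ such that
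\begin{equation}\label{seed}
\max_{b\ge2}A_b(M)\ge C'S\quad\text{for all large }t.
\end{equation}
Suppose not. Then there are times $t_m\to\infty$ at which $A_b(m)<C'S$ for all $b\ge2$. Let $\nu_m$ be the measure $S^{-1}\sum_{n<t_m}\mathrm{Law}(\pi_n)$, restricted to $U_m=\{\min_{b\ge2}d_b<m\}$. Its mass is at most $kC'$, so a subsequence converges weakly to a measure $\nu$ on the closed simplex.

For $b\ge2$, let $\phi_{b,M}(x)$ be the mean increment of $\min(d_b,M)$. This function is continuous, and it vanishes outside $U_m$ once $m\ge M+\omega$. Telescoping gives $|\int\phi_{b,M}\,d\nu_m|\le M/S\to0$, so $\int\phi_{b,M}\,d\nu=0$. Moreover $|\phi_{b,M}|\le2\omega$, and $\phi_{b,M}\to(\alpha l_b-\bar g)\one_{\{x_b>0\}}$ as $M\to\infty$. Therefore
\[
\int_{\{x_b>0\}}\bigl[\alpha(l_b-\bar l)+Q\bigr]d\nu=0,\qquad b\ge2 .
\]
For $b=k$ both terms are nonnegative, so $x_k>0$ forces $x=e_k$, $\nu$-almost everywhere. It follows that $\bar l\le l_{k-1}$ almost everywhere on $\{x_{k-1}>0\}$, and the argument repeats down to $b=2$. Thus $\nu$ is carried by the vertices, and $\int Q\,d\nu_m\to0$.

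Outside $U_m$ we have $Q\le C\sum_{b\ge2}x_b\one_{\{d_b\ge m\}}$. By (\ref{growth}), for $m\ge M_i$,
\[
\sum_{n<t}\E\bigl[x_b\one_{\{d_b\ge m\}}\bigr]\le CS\sum_{j\ge i}\rho_b^{\,j+1}e^{-M_j},
\]
and the last series tends to zero as $i\to\infty$. Altogether, $\sum_{n<t_m}\E Q=o(S)$ along the subsequence. On the other hand, $d_1\ge0$ has mean increment $Q-\alpha(\bar l-l_1)$, so
\[
\alpha\cR_t\le d_1(0)+\sum_{n<t}\E Q .
\]
This contradicts $\cR_t\ge(l_2-l_1)S\to\infty$ and proves (\ref{seed}).

\emph{Upper bound.} For $b\ge2$ and $M_{j+1}=e^{2M_j}$, Eqs.~(\ref{L}) and (\ref{GA}) give
\[
\rho A_b(M_j)\le A_b(M_{j+1})+C_1(S+M_{j+1}),
\]
with $C_1$ independent of $M_0$. Iterate up to the last index $n$ with $M_n\le\sqrt t$, and use $A_b\le t$:
\[
A_b(M_0)\le\rho^{-n}t+\frac{C_1}{\rho-1}\,(S+\sqrt t).
\]
Choose $M_0$ and $b$ from (\ref{seed}) with $C'=1+C_1/(\rho-1)$. Then $S\le\rho^{-n}t+C\sqrt t\le Ct\rho^{-\log^*t}$ for large $t$, by (\ref{tower}). Adjusting the constants covers all $t\ge1$. \hfill$\square$

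\section{Appendix II: Derivation of the Gibbs law}

We compare generators through a Poisson equation, a standard method for numerical diffusions \cite{mst}. The additional ingredient needed here is Lemma 3, which controls the time spent near the boundary. Constants depend only on $p$, $k$ and the order of the norms. We write
\[
\kappa=1+\beta,\qquad w^i_a=\min(1,\ve/\pi^i_a),\qquad W=\sum_{i,a}w^i_a .
\]
Assumption (\ref{ass}) implies $0\le\lambda\le2\ve$, $\ve^2/2\le\tau\le\ve^2$ and $\alpha=\beta\tau$. It also gives
\begin{equation}\label{second}
\bigl|\E[\lambda^2|\mathbf a]-2\tau\bigr|\le3\alpha^2h\le3\beta\ve^3 .
\end{equation}

\noindent\textbf{Lemma 2 (one step).} \emph{For smooth $f$,}
\[
\bigl|\E[f(\pi')|\pi]-f(\pi)-\tau\cL f(\pi)\bigr|\le C\ve^2\|f\|_{C^3}(\kappa\ve+W).
\]

\emph{Proof.} Suppose agent $i$, with policy $x$, draws $a$. Then $x_a(\lambda-\delta_i)=x_a^2\psi(\lambda/x_a)$, where $\psi(y)=y-1+e^{-y}$. The inequality $0\le y^2/2-\psi(y)\le\min(y^2/2,y^3/6)$ gives
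\begin{equation}\label{defect}
0\le\lambda^2/2-x_a(\lambda-\delta_i)\le2\ve^2w^i_a,\qquad 0\le\E[\lambda-\delta_i]\le2k\ve^2 .
\end{equation}
Put $v_i=x-e_{a_i}$, so that $\Delta\pi^i=(\delta_i+\delta_i^2)v_i+O(\ve^3)$. The $v_i$ are independent, with mean zero and covariance $\Gamma^i$. By (\ref{second}) and (\ref{defect}),
\begin{align*}
\E[\lambda v_i]&=\alpha\,\Gamma^i\nabla_iJ,\\
-\E[(\lambda-\delta_i)v_i]&=\tau\sum_a(e_a-x)+O(\kappa\ve^3+\ve^2W),\\
\E[\delta_i^2v_i]&=\E[\lambda^2v_i]+O(\ve^3)=O(\kappa\ve^3),\\
\E[\Delta\pi^i\otimes\Delta\pi^j]&=\E[\lambda^2v_i\otimes v_j]+O(\ve^3)=2\tau\,\one_{\{i=j\}}\Gamma^i+O(\kappa\ve^3).
\end{align*}
The first three lines add up to the mean of $\Delta\pi^i$, up to $O(\ve^3)$. Since $|\Delta\pi|\le C\ve$, Taylor's formula completes the proof. \hfill$\square$

\medskip
To label the layers, set $\Lambda(y)=y$ for $y\le1$ and $\Lambda(y)=1+\Lambda(\log y)$ for $y>1$. This function is increasing and concave. It satisfies $\Lambda(y)\le1+\log^*y$ for $y>1$, and $\Lambda(e^y)=1+\Lambda(y)$ for $y\ge0$. Thus $\Lambda(y+e^y)-\Lambda(y)$ is at least $1$ for $y\ge0$, and it equals $e^y$ for $y\le0$. By concavity,
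\begin{equation}\label{layer}
\Lambda(y+v)-\Lambda(y)\ge ve^{-y}\min(1,e^y)\qquad(0\le v\le e^y).
\end{equation}

\noindent\textbf{Lemma 3 (boundary layers).} \emph{Fix an agent and an action $b$ of probability $x_b$. Let $y=\log(\ve/x_b)$ and $w=\min(1,e^y)$. For every integer $j$,}
\begin{equation}\label{perlayer}
\sum_{n<t}\E\bigl[w_n\one_{\{j\le\Lambda(y_n)<j+1\}}\bigr]\le C(\kappa\ve t+D/\ve).
\end{equation}
\emph{Consequently, $\sum_{n<t}\E W_n\le CN(\kappa\ve t+D/\ve)$.}

\emph{Proof.} We have $y=d_b+\log\ve$. By (\ref{depth}), $g\ge\delta$ and (\ref{defect}),
\begin{equation}\label{drift}
\E[y'-y\,|\,\pi]\le\E[\lambda\,|\,a_i=b]-\E\lambda+2k\ve^2\le\alpha+2k\ve^2\le C\kappa\ve^2 .
\end{equation}
Let $H(y)=\min\{2,\max\{0,j+2-\Lambda(y)\}\}$ and $F(y)=\int_{\log\ve}^yH$. Then $F\ge0$ along the trajectory, $F(y_0)\le2D$, and
\[
F(y')-F(y)=H(y)(y'-y)-I,\qquad I=\int_0^{y'-y}[H(y)-H(y+v)]\,dv\ge0 .
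\]
Suppose that $j\le\Lambda(y)<j+1$, that $x_b\le1/2$, and that $b$ is drawn. Then $y'-y\ge\lambda/(2x_b)$, and $\lambda/(2x_b)\le e^y$. Since $1<H(y)\le2$, Eq.~(\ref{layer}) gives $H(y)-H(y+v)\ge ve^{-y}w$ for $0\le v\le e^y$. Hence $I\ge\lambda^2w/(8\ve x_b)$.

The draw has probability $x_b$, and $\E[\lambda^2|a_i=b]\ge\ve^2/4$. So $\E[I|\pi]\ge\ve w/32$ at such policies. Summing the increments of $F$ and using (\ref{drift}) yields
\[
\frac{\ve}{32}\sum_{n<t}\E\bigl[w_n\one_{\{j\le\Lambda(y_n)<j+1,\ x_b\le1/2\}}\bigr]\le2D+C\kappa\ve^2t .
\]
When $x_b>1/2$ we have $w\le2\ve$, and (\ref{perlayer}) follows.

The bound on $W$ is trivial if $D>t$. Otherwise $\E d_b(n)\le2t$, so $\Prob(y_n>2t^2)\le1/t$. The range $\log\ve\le y\le2t^2$ meets $O(N)$ layers, and we sum (\ref{perlayer}) over them. \hfill$\square$

\medskip\noindent\textbf{Lemma 4 (relaxation).} \emph{For every $\ell$ there is a $q$ such that, for all $s\ge0$,}
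\[
\kappa\,\|P_sf-\langle f\rangle\|_{C^\ell}\le Ce^\beta\exp(-ce^{-\beta}s)\,\|f\|_{C^q}.
\]

\emph{Proof.} We remove the degeneracy of $\cL$ by the familiar lift to a sphere \cite{bgl}. Write $\pi^i_a=|Z^i_a|^2$, with $Z^i$ on the unit sphere of $\mathbb C^k$. The uniform measure on the product $\mathcal M$ of these spheres projects to $d\pi$. On each sphere,
\[
\Delta|Z_a|^2=4(1-k\pi_a),\qquad\nabla|Z_a|^2\cdot\nabla|Z_b|^2=4\Gamma_{ab}.
\]
Thus $\cL$ is the restriction of $\mathcal A=\frac14(\Delta+\beta\nabla J\cdot\nabla)$ to functions that do not depend on the phases. This class is preserved by $e^{s\mathcal A}$.

The operator $\mathcal A$ is self-adjoint for the weight $e^{\beta J}\in[1,e^\beta]$. By comparison with the Poincar\'e inequality on the compact connected manifold $\mathcal M$, its spectral gap is at least $ce^{-\beta}$ \cite{hs}. For the lift $U$ of $P_sf-\langle f\rangle$, the spectral theorem gives, in unweighted norms,
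\[
\|\mathcal A^jU\|_{L^2}\le C\kappa^je^{\beta/2}\exp(-ce^{-\beta}s)\|f\|_{C^{2j}} .
\]
The elliptic estimate $\|U\|_{H^{n+2}}\le C(\|\Delta U\|_{H^n}+\|U\|_{L^2})$ \cite{taylor}, together with interpolation of the first-order term, implies
\[
\|U\|_{H^{n+2}}\le C\bigl(\|\mathcal AU\|_{H^n}+\kappa^{n+2}\|U\|_{L^2}\bigr).
\]
Iteration and Sobolev embedding bound $\|U\|_{C^{2\ell}}$ by a polynomial in $\kappa$ times $e^{\beta/2}\exp(-ce^{-\beta}s)\|f\|_{C^q}$. The polynomial is absorbed by another factor $e^{\beta/2}$.

To return to $\pi$, extend $U$ off the spheres with radial cutoffs and restrict it to real $Z$. The resulting function $V$ is even in each coordinate. For such functions \cite{whitney},
\[
\partial_{\pi_a}V=\frac{\partial_{Z_a}V}{2Z_a}=\frac12\int_0^1(\partial_{Z_a}^2V)(\dots,vZ_a,\dots)\,dv ,
\]
which is again even. Each derivative in $\pi$ therefore costs at most two derivatives in $Z$. \hfill$\square$

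\medskip\noindent\textbf{Proof of Theorem 2.} Let $f_n=P_{(t-n)\tau}f$. Since $P_s$ is a contraction that commutes with $\cL$,
\[
\|f_n-f_{n+1}-\tau\cL f_{n+1}\|_\infty\le\tau^2\|\cL^2f\|_\infty\le C\kappa^2\ve^4\|f\|_{C^4}.
\]
Telescope $\E f_n(\pi_n)$ and apply Lemma 2 to $f_{n+1}-\langle f\rangle$. Lemmas 3 and 4 bound the sum of the errors, which gives (\ref{weak}).

Next let $u=-\int_0^\infty(P_sf-\langle f\rangle)\,ds$. Then $\cL u=f-\langle f\rangle$, and Lemma 4 gives $\kappa\|u\|_{C^3}\le Ce^{2\beta}\|f\|_{C^q}$. By Lemma 2,
\[
\tau\sum_{n<t}\bigl[f(\pi_n)-\langle f\rangle\bigr]=u(\pi_t)-u(\pi_0)-Y_t+O\Bigl(\ve^2\|u\|_{C^3}\sum_{n<t}(\kappa\ve+W_n)\Bigr).
\]
Here $Y_t$ is a martingale with increments at most $C\ve\|u\|_{C^1}$, so $\E|Y_t|\le C\ve\sqrt t\,\|u\|_{C^1}$. Divide by $\tau t$ and use Lemma 3. This proves (\ref{gibbs}) when $\ve^2t\ge1$, and otherwise the bound is trivial. \hfill$\square$

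\section{Appendix III: The annealing schedule}

In stage $m$ we have $\ve=4^{-m}$ and, taking $\sigma=0$, $\beta=m/4$. The stage lasts a diffusion time $2^{m-1}$. Let $P^{(m)}$ and $\langle\cdot\rangle_m$ denote its semigroup and Gibbs average. By (\ref{drift}), the largest depth at the start of the stage has mean $O(m2^m)$. Hence the mean error in (\ref{weak}), over any initial part of the stage, is
\[
O\bigl(m^2e^{m/4}2^{-m}\bigr)\|f\|_{C^q}.
\]

Let $t$ lie in stage $m+1$, a diffusion time $s$ after its start. Put $f=J^*-J\ge0$ and $v=P^{(m+1)}_sf\ge0$. By Lemma 4, $\|v\|_{C^q}\le Ce^{m/4}$. Apply (\ref{weak}) to $f$ in stage $m+1$ and to $v$ in stage $m$. Then use Lemma 4 to replace $P^{(m)}_{2^{m-1}}v$ by its mean. This gives
\[
\E f(\pi_t)=\langle v\rangle_m+O\bigl(m^2e^{m/2}2^{-m}\bigr),
\]
where the error decays geometrically because $\sqrt e<2$. The ratio of the Gibbs densities of stages $m$ and $m+1$ is at most $e^{1/4}$. So
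\[
\langle v\rangle_m\le e^{1/4}\langle v\rangle_{m+1}=e^{1/4}\langle f\rangle_{m+1}.
\]

Nonnegativity of relative entropy gives $\beta\langle f\rangle\le-\log\int e^{-\beta f}d\pi$. Fix an optimal joint action and let $T\le1$. The policies in which every agent gives its part of that action a probability at least $1-T$ have volume $T^{p(k-1)}$, and they satisfy $f\le pT$. Therefore
\[
\langle f\rangle\le pT\bigl[1+(k-1)\log(1/T)\bigr].
\]
Since $m$ is of order $\log t$, the stated rate follows. The probability of a suboptimal joint action is at most $\E f(\pi_t)$ divided by the smallest positive gap $J^*-r(\mathbf a)$.

For Gaussian rewards, condition on the policy at the start of a late stage $m_0$. From then on, replace the noise by zero whenever its modulus exceeds $h_m-1$. This preserves the means, and (\ref{ass}) holds with $\sigma=0$, so the argument above applies. If $\sigma_{\max}^2$ is the largest variance, the probability of any replacement is at most
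\[
\sum_{m\ge m_0}2\cdot32^m\,e^{-(h_m-1)^2/2\sigma_{\max}^2},
\]
which vanishes as $m_0\to\infty$. This proves Theorem 3. \hfill$\square$

\section{Appendix IV: The end of the thermal regime}

Let $b$ be either arm and $a$ the other. Put $x=x_b$ and $\zeta=\beta[r(a)-r(b)]$, so that $\alpha(l_b-l_a)=\tau\zeta$. Note that $h$ and $\log^*t$ are both of order $1/\ve$. Let $\nu$ be a subsequential limit of the law of $x$ at a uniformly random time. Brackets $[\,\cdot\,]_t$ denote the expectation at that time.

\emph{Interior.} Here $\cL f=e^{\zeta x}\bigl(x(1-x)e^{-\zeta x}f'\bigr)'$. Suppose $f'$ has compact support in $(0,1)$. The error in Lemma 2 is then $O(\ve^3)$ near that support and zero elsewhere. Telescoping gives $\int\cL f\,d\nu=0$. Hence $\nu$ has a density $c_0e^{-\zeta x}$ on $(0,1)$, for some $c_0\ge0$.

\emph{Shallow layers.} By (\ref{perlayer}), layer $j<0$ has probability $O(\ve e^{-j})$, and each layer $j\ge0$ has probability $O(\ve)$. For $\eta>0$, summation gives
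\[
\Prob(x\le\eta,\ d_b<1/\ve)\le C\eta+O\bigl(\ve\log^*(1/\ve)\bigr).
\]
So $B(M)\equiv A_b(M)/t$ satisfies $B(1/\ve)\to\nu((0,1])$.

Using $g=\delta+\delta^2/2+O(\ve^3)$ with (\ref{second}) and (\ref{defect}), we find $Q=\tau(1+O(W))$. When either depth exceeds $1/\ve$, Eq.~(\ref{Qb}) gives $Q=o(\tau)$. Together with the last display, applied to both arms, this yields $[Q]_t/\tau\to\nu((0,1))$. Setting $u=[Q/(\tau\zeta)-x]_t$, we obtain
\begin{equation}\label{start}
B(1/\ve)+u\to\int_0^1c_0e^{-\zeta x}\Bigl(1-x+\frac1\zeta\Bigr)dx=\frac{c_0}{\zeta},
\end{equation}
because the atom at $x=1$ cancels.

\emph{Deep layers.} The difference $\bar g-\alpha l_a=\tau\zeta x-Q$ is $O(e^{-M})$ when $d_b\ge M$. Hence
\[
G_b(M)/t=\alpha l_aB(M)-\tau\zeta u+O(e^{-M}).
\]
Insert this into Lemma 1, with $M_0=1/\ve$ and $\varrho=l_b/l_a$. We obtain, uniformly in $j$,
\begin{align*}
B(M_{j+1})+u&\le\varrho\,[B(M_j)+u]+o(\ve^2) &&\text{for }M_{j+1}=e^{M_j/2},\\
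B(M_{j+1})+u&\ge\varrho\,[B(M_j)+u]-o(\ve^2) &&\text{for }M_{j+1}=e^{2M_j}\le\sqrt t .
\end{align*}
Iterate the first inequality until $M_j\ge t^2$, where $B\to1$ by Markov's inequality. Iterate the second as far as it is allowed, and use $B\le1$. By (\ref{tower}), both iterations take $n=\log^*t+o(1/\ve)$ steps. Thus $\varrho^n\to e^{\zeta z}$, and the accumulated errors vanish.

The two bounds show that $1+u\to c_0e^{\zeta z}/\zeta$. Subtracting (\ref{start}) gives
\[
\nu(\{0\})=\frac{c_0}{\zeta}\bigl(e^{\zeta z}-1\bigr)=\int_{-z}^0c_0e^{-\zeta x}dx .
\]
Exchanging the arms gives $\nu(\{1\})=\int_1^{1+z}c_0e^{-\zeta x}dx$. Normalization fixes $c_0$, so the limit is unique. This proves Theorem 4. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{kirkpatrick} S. Kirkpatrick, C. D. Gelatt, and M. P. Vecchi, Science \textbf{220}, 671 (1983).
\bibitem{hks} R. Holley, S. Kusuoka, and D. Stroock, J. Funct. Anal. \textbf{83}, 333 (1989).
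\bibitem{mandt} S. Mandt, M. D. Hoffman, and D. M. Blei, J. Mach. Learn. Res. \textbf{18}(134), 1 (2017).
\bibitem{azizian} W. Azizian, F. Iutzeler, J. Malick, and P. Mertikopoulos, What is the long-run distribution of stochastic gradient descent? A large deviations analysis, ICML (2024).
\bibitem{fp} R. Fabbricatore and V. V. Palyulin, Gradient dynamics in reinforcement learning, arXiv:2204.03973.
\bibitem{kakade} S. Kakade, A natural policy gradient, NIPS (2001).
\bibitem{chung} W. Chung, V. Thomas, M. C. Machado, and N. Le Roux, Beyond variance reduction: Understanding the true impact of baselines on policy optimization, arXiv:2008.13773.
\bibitem{meibase} J. Mei \emph{et al.}, The role of baselines in policy gradient optimization, arXiv:2301.06276.
\bibitem{meismall} J. Mei \emph{et al.}, Small steps no more: Global convergence of stochastic gradient bandits for arbitrary learning rates, NeurIPS (2024).
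\bibitem{lattimore} T. Lattimore, arXiv:2603.10219; arXiv:2603.26547.
\bibitem{jia} Y. Jia and D. Ouyang, arXiv:2607.29593.
\bibitem{rad} A. Rad, K. Filom, D. Keivan, P. Mohajerin Esfahani, and E. Kamalinejad, arXiv:2601.04411.
\bibitem{heliou} A. H\'eliou, J. Cohen, and P. Mertikopoulos, Learning with bandit feedback in potential games, NIPS (2017).
\bibitem{zhang} R. Zhang, J. Mei, B. Dai, D. Schuurmans, and N. Li, arXiv:2202.00872.
\bibitem{cen} S. Cen, F. Chen, and Y. Chi, arXiv:2204.05466.
\bibitem{blume} L. E. Blume, Games Econ. Behav. \textbf{5}, 387 (1993).
\bibitem{marden} J. R. Marden and J. S. Shamma, Games Econ. Behav. \textbf{75}, 788 (2012).
\bibitem{auer} P. Auer, N. Cesa-Bianchi, Y. Freund, and R. E. Schapire, SIAM J. Comput. \textbf{32}, 48 (2002).
\bibitem{bubeck} S. Bubeck and N. Cesa-Bianchi, arXiv:1204.5721, Sec.~3.1.
\bibitem{aubert} J. Aubert, L. Leh\'ericy, and P. Reynaud-Bouret, On the convergence of the MLE as an estimator of the learning rate in the Exp3 algorithm, arXiv:2305.06660.
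\bibitem{wright} S. Wright, Adaptation and selection, in \emph{Genetics, Paleontology, and Evolution} (Princeton University Press, 1949).
\bibitem{fearnhead} P. Fearnhead, Theor. Popul. Biol. \textbf{70}, 376 (2006).
\bibitem{mst} J. C. Mattingly, A. M. Stuart, and M. V. Tretyakov, SIAM J. Numer. Anal. \textbf{48}, 552 (2010).
\bibitem{bgl} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014).
\bibitem{hs} R. Holley and D. Stroock, J. Stat. Phys. \textbf{46}, 1159 (1987).
\bibitem{taylor} M. E. Taylor, \emph{Partial Differential Equations I} (Springer, 2011), Chaps.~4 and 5.
\bibitem{whitney} H. Whitney, Duke Math. J. \textbf{10}, 159 (1943).
\end{thebibliography}

\end{document}
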